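\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The logarithmic limit of the porous media equation: sharp rates and a unified description of extinction and spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the porous media equation $\partial_t\rho=\nabla^2(\rho^\nu/\nu)$ approaches the logarithmic diffusion equation as $\nu\to0^+$, for arbitrary bounded initial densities of compact support. On the line the error is of exact order $\nu$ and is bounded by a Tsallis entropy. In the plane the logarithmic solution of mass $M$ disappears at the time $T=M/4\pi$. Before this time the local error is of exact order $\nu\ln(1/\nu)$, and we identify its coefficient. We then prove a single asymptotic formula, uniform in space and valid from just before $T$ up to infinite time, that joins the Lorentzian collapse of logarithmic diffusion to the $q$-Gaussian spreading of the porous media equation. The crossover lasts a time of order $\sqrt\nu$. During it the maximum density is $\exp[-(\Sigma+o(1))/\sqrt\nu]$, where $\Sigma$ is a universal function of the rescaled time, obtained from the Poisson-Boltzmann equation.
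\end{abstract}

\maketitle

\section{Introduction}

In many transport processes the diffusivity depends on the density being transported. A power law dependence leads to the porous media equation, whose point-source solutions are the $q$-Gaussians of nonextensive thermostatistics \cite{plastino,bukman}. A diffusivity inversely proportional to the density leads to the logarithmic diffusion equation. This equation describes cross-field transport in plasmas \cite{berryman}, the diffusive limit of Carleman's model \cite{kurtz} and, in the plane, the Ricci flow. Pedron, Mendes, Buratta, Malacarne and Lenzi \cite{pedron} placed both equations in the family
\begin{equation}\label{uni}
\frac{\partial\rho}{\partial t}=\nabla^2\ln_{q-1}\rho,\qquad
\ln_{q-1}\rho=\frac{\rho^\nu-1}{\nu},\qquad q=2-\nu ,
\end{equation}
and showed that its $q$-Gaussian solutions become Lorentzians at $\nu=0$. Their analysis concerns these exact solutions. It leaves out the dimension $N=2$, where the exponents of their Lorentzian diverge.

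Logarithmic diffusion has solutions of finite mass only for $N=1$ and $N=2$ \cite{vazquez92}. On the line the maximal solution conserves its mass $M$ \cite{erv}. In the plane it loses mass to infinity at the rate $4\pi$ and vanishes at $T=M/4\pi$ \cite{dd95,ver}. King \cite{king} predicted that it vanishes with a Lorentzian core, the cigar soliton, of logarithmic radius $T/(T-t)$. This was proved by Daskalopoulos and del Pino \cite{dd07} for radial data, and by Daskalopoulos and Sesum \cite{ds} for data of compact support (see also \cite{hui09}). For $\nu>0$ the behavior is quite different. Mass is conserved, the solution lives forever, and it tends to the $q$-Gaussian as $t\to\infty$ \cite{fk}. That convergence is known in great detail for each fixed $\nu$ \cite{dkm,bs}.

Less is known about the passage from one behavior to the other. The closest result is that of Hui \cite{hui99}, who proved locally uniform convergence as $\nu\to0$ for $N=1,2$. His theorem gives no rate, and in the plane it stops before $T$. On the line, Pan \cite{pan} proved continuity in $\nu$ and bounded the $L^1$ distance to the solution of the \emph{linear} equation by $2M(1-\nu)/\nu$. The explicit stability estimates of Refs.~\cite{cg,debiec} concern bounded diffusivities, whereas $\rho^{\nu-1}$ is unbounded.

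Here we find the exact order of the limit $\nu\to0^+$ in both dimensions, with no symmetry assumption on the data. In the plane we also obtain the first correction, and we follow the solution through the extinction time and for all later times. This last result contains the profile of Refs.~\cite{king,dd07,ds} and the $q$-Gaussian as the two ends of one formula. To our knowledge, neither the rates nor the crossover between the two ends were known.

Section II collects the known facts that we use, and Section III treats the line. In Section IV we construct separable solutions in the plane. They are used in Section V to obtain the rate before extinction, and in Section VI to obtain the unified formula. Section VII adds external forces, a source term and a fractal dimension. Section VIII contains the conclusion.

\section{The unified equation and its pressure}

We consider Eq.~(\ref{uni}) for $N=1,2$ and $0<\nu<1$, with an initial density $f$ such that
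\begin{equation}
0\le f\le1,\qquad f=0\ \text{ for } r=|x|>1,\qquad M=\int f\,dx>0 .
\end{equation}
Any bounded density of compact support takes this form in suitable units. We write
\begin{equation}
\kappa=\frac{\nu}{1-\nu},\qquad \epsilon=\sqrt\kappa,\qquad
p=\rho^{\nu-1},\qquad P=tp,\qquad P_0(t)=\min_xP(x,t),
\end{equation}
so that $\rho=(t/P)^{1+\kappa}$ and $1+\kappa=1/(q-1)$. The letters $c,C$ denote positive constants independent of $\nu$, and $a\asymp b$ means $cb\le a\le Cb$. We put $T=\infty$ for $N=1$ and $T=M/4\pi$ for $N=2$.

Besides interior parabolic regularity \cite{lsu}, we use four known facts.

(i) The solution is unique, smooth for $t>0$, and attains $f$ in $L^1$. It has mass $M$ and satisfies $0<\rho\le1$. Integrable subsolutions and supersolutions obey the comparison principle \cite{hp}. The same holds outside a ball if they are ordered on its boundary, since a cutoff at radius $R$ in Kato's inequality produces only an error $O(R^{N(1-\nu)-2})$.

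(ii) The Aronson-B\'enilan inequalities hold \cite{ab}:
\begin{equation}\label{AB}
\partial_tP\ge0,\qquad\text{and}\qquad \nabla^2P\le1/\kappa\quad\text{if }N=2 .
\end{equation}

(iii) By the reflection principle \cite{book}, the minimum $P_0(t)$ is attained in $r\le1$.

(iv) As $\nu\to0$, $\rho$ converges uniformly on compact subsets of $\mathbb R^N\times(0,T)$ to the maximal solution $\rho_*$ of $\partial_t\rho_*=\nabla^2\ln\rho_*$ with datum $f$ \cite{hui99}. The function $\rho_*$ is smooth and positive, so derivatives converge as well. It attains $f$ in $L^1_{\rm loc}$.

The pressure $p$ and its reciprocal $v=\rho^{1-\nu}$ satisfy
\begin{equation}\label{press}
\partial_tp=p\nabla^2p-(1+\kappa)|\nabla p|^2,\qquad
\partial_tv=\nabla^2\ln v+\kappa|\nabla\ln v|^2 .
\end{equation}
The first equation and $\partial_tP\ge0$ give
\begin{equation}\label{grad}
(1+\kappa)|\nabla P|^2\le P\,(1+\nabla^2P).
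\end{equation}
The second expresses the familiar monotonicity of the pressure equation in the exponent: $v$ is a supersolution of the logarithmic equation. Suppose that $v>\rho_*$ on the boundary of a ball for $0<t\le T_1<T$. By Kato's inequality, the integral of $(\rho_*-v)_+$ over the ball does not increase. It tends to zero as $t\to0$, because $v\ge\rho$. Hence, in that ball and for $t\le T_1$,
\begin{equation}\label{order}
\rho^{1-\nu}\ge\rho_* .
\end{equation}

\section{Logarithmic limit on the line}

\emph{For $N=1$, $0<\nu<1$ and all $t>0$,}
\begin{equation}\label{line}
\int|\rho-\rho_*|\,dx\le2\kappa\,\mathcal S_{1+\kappa}[\rho_*]\le2\kappa\,[M\ln(1+t)+C],
\end{equation}
\emph{where $\mathcal S_{1+\kappa}[\rho_*]=\kappa^{-1}\int(\rho_*-\rho_*^{1+\kappa})\,dx$ is the Tsallis entropy. The order $\nu$ cannot be improved, for any datum and on any time interval.}

To prove this, note that $v=(2+4\kappa)t/(|x|+L)^2$ solves Eq.~(\ref{press}) wherever $|x|>\max(0,-L)$. Since $v/t$ does not increase in time, it is bounded below at $x=\pm1$ for $t\le T_1$. Comparison in $|x|>1$ therefore gives, for some $L=L(\nu,T_1)$,
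\begin{equation}
\frac{(2+4\kappa)t}{(|x|+L)^2}\le v\le\frac{(2+4\kappa)t}{(|x|-1)^2},\qquad t\le T_1 .
\end{equation}
Letting $\nu\to0$ in the upper bound, we obtain $\rho_*\le2t/(|x|-1)^2$ and, by dominated convergence, $\int\rho_*\,dx=M$. The lower bound now shows that $v>\rho_*$ for large $|x|$, so (\ref{order}) holds everywhere. As the two masses are equal,
\begin{equation}
\int|\rho-\rho_*|\,dx=2\int(\rho_*-\rho)_+\,dx\le2\int(\rho_*-\rho_*^{1+\kappa})\,dx
\le-2\kappa\int\rho_*\ln\rho_*\,dx .
\end{equation}
Finally, we use $-\rho_*\ln\rho_*\le G-\rho_*\ln G$ with the Lorentzian $G=(1+t)/[(1+t)^2+x^2]$. The tail bound on $\rho_*$ gives $\int\rho_*\ln[1+x^2/(1+t)^2]\,dx\le C$, and (\ref{line}) follows.

For the optimality we introduce
\begin{equation}\label{E}
E=\ln_{q-1}\rho-\ln\rho,\qquad 0\le E\le\tfrac12\nu\ln^2\rho .
\end{equation}
We have $\partial_t(\rho-\rho_*)=\partial_x^2[\ln(\rho/\rho_*)+E]$, and $E/\nu\to\frac12\ln^2\rho_*$ locally uniformly. Suppose that the $L^1$ error, integrated over some time interval, were $o(\nu)$ along a sequence. Dividing by $\nu$ would give $\partial_x^2\ln^2\rho_*=0$ in that interval. This is impossible, since $\ln^2\rho_*\to+\infty$ in both directions.

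\section{Separable solutions in the plane}

From now on $N=2$ and $\nu$ is small. In polar coordinates $(r,\varphi)$ we put $s=\ln r$ and $z=\ln(r^2/P)$. Then $z$ does not increase in time, and Eq.~(\ref{press}) becomes
\begin{equation}\label{zeq}
(1+tz_t)\,e^z=z_{ss}+z_{\varphi\varphi}+\kappa\,[(z_s-2)^2+z_\varphi^2].
\end{equation}
The function $z_\nu(s)=\ln(4\kappa)+y(2\epsilon s)$ is a stationary solution if $y(S)$ satisfies
\begin{equation}\label{ode}
y''=e^y-(1-\epsilon y')^2,\qquad y(0^+)=\infty,\qquad y(\infty)=0 .
\end{equation}
At $\epsilon=0$ this is the Poisson-Boltzmann equation $Y''=e^Y-1$, whose solution is given by
\begin{equation}\label{PB}
S=\int_{Y(S)}^\infty\frac{du}{g_0(u)},\qquad g_0(u)=\sqrt{2(e^u-1-u)} .
\end{equation}
It is decreasing, with $Y=\ln(2/S^2)+o(1)$ as $S\to0$ and $Y=O(e^{-S})$ as $S\to\infty$. Consequently $e^Y\asymp1+S^{-2}$, and $S|Y'|$ and $S^2Y''$ are bounded.

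For $\epsilon>0$ we follow backwards the stable branch of the saddle $y=y'=0$ on which $y>0$. Writing $y'=-g(y)$, we have
\begin{equation}
\tfrac12(g^2)'=e^y-1-2\epsilon g-\epsilon^2g^2,\qquad g(0)=0 .
\end{equation}
Thus $g$ cannot return to zero, and $g\le g_0$. The inequalities $g_0\le e^y-1=\frac12(g_0^2)'$ and $g_0^2\le(g_0^2)'$ give $\int_0^yg_0\le g_0^2/2$ and $\int_0^yg_0^2\le g_0^2$. It follows that $g^2\ge(1-2\epsilon-2\epsilon^2)g_0^2$. For $\epsilon\le1/3$ the branch therefore blows up at a finite point, which we place at $S=0$, and
\begin{equation}
(1-2\epsilon)g_0\le g\le g_0,\qquad Y(S)\le y(S)\le Y((1-2\epsilon)S).
\end{equation}
In particular, $|y'(S)|$ lies between $(1-2\epsilon)|Y'(S)|$ and $|Y'((1-2\epsilon)S)|$. Defining
\begin{equation}\label{Z}
Z(s)=\ln(4\kappa)+Y(2\epsilon s),
\end{equation}
we conclude that, uniformly for $s>0$,
\begin{equation}\label{zest}
z_\nu=Z+O(\epsilon),\qquad z_\nu'=Z'+O(\epsilon/s),\qquad
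e^{z_\nu}\asymp\kappa+s^{-2},\qquad 0<-z_\nu'\le(2e^{z_\nu})^{1/2}.
\end{equation}
Also $e^{z_\nu}>4\kappa$, and $e^{z_\nu(s)}\to2/s^2$ for fixed $s$ as $\nu\to0$.

For each $L\ge0$, the function $U_L=[t\,r^{-2}e^{z_\nu(s+L)}]^{1+\kappa}$ solves Eq.~(\ref{uni}) in $s>-L$ and vanishes at $t=0$. Since $U_0$ is infinite at $r=1$, comparison gives
\begin{equation}\label{up}
z\le z_\nu(s)\qquad(s>0,\ t>0).
\end{equation}
Given $T_1<T$, facts (ii) and (iv) bound $z$ from below on $r=1$ for $t\le T_1$, uniformly in small $\nu$. Hence there is $L=L(T_1)\ge1$ such that
\begin{equation}\label{low}
z\ge z_\nu(s+L)\qquad(s\ge0,\ t\le T_1).
\end{equation}
In the limit we recover the known tail
\begin{equation}\label{cusp}
\frac{2t}{r^2(s+L)^2}\le\rho_*\le\frac{2t}{r^2s^2}\qquad(s>0,\ t\le T_1).
\end{equation}
For $s\ge1/\epsilon$ we have $v\ge4\kappa t/r^2>\rho_*$, so (\ref{order}) holds in the whole plane for $t\le T_1$.

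By Eq.~(\ref{zeq}), the mass of $U_0$ beyond the radius $e^s$, and its mass per unit $s$, are
\begin{equation}\label{mass}
\mathcal M(s)=2\pi t\,(te^{z_\nu-2s})^\kappa(2-z_\nu'),\qquad
m(s)=-\mathcal M'(s)=2\pi t\,(te^{z_\nu-2s})^\kappa e^{z_\nu}.
\end{equation}
The function $m$ is decreasing. The corresponding mass of $U_L$ is $e^{2\kappa L}\mathcal M(s+L)$. Thus, for $t<T$ and $\xi>0$, the mass of $\rho$ beyond $r=e^{\xi/\nu}$ tends to $4\pi te^{-2\xi}$. This locates the mass $4\pi t$ that the logarithmic equation loses. It also shows that the limit in the plane can only be local.

\section{Logarithmic limit in the plane}

\emph{For $N=2$, uniformly on compact subsets of $\mathbb R^2\times(0,T)$,}
\begin{equation}\label{rate}
\rho=\rho_*+\nu\ln(1/\nu)\,[\,w+o(1)\,].
\end{equation}
\emph{The coefficient $w=\nabla^2\Omega$ is strictly positive, and $\Omega$ is the unique solution of}
\begin{equation}\label{Om}
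\rho_*\,\partial_t\Omega=\nabla^2\Omega,\qquad\Omega(x,0)=0,\qquad
\lim_{r\to\infty}\frac{\Omega}{t\ln^2r}=\frac23 ,
\end{equation}
\emph{where the last limit is uniform for $0<t\le T_1$, for every $T_1<T$.}

We fix $T_1<T$ and the corresponding $L$, and work for $t\le T_1$ with the potential
\begin{equation}
Q=\int_0^t(\ln_{q-1}\rho-\ln\rho_*)\,d\tau .
\end{equation}
The integral converges because $ct\le\rho_*\le1$ on bounded sets, by (ii) and (iv). Integrating the two equations in time gives $\nabla^2Q=\rho-\rho_*$. Hence, with $E$ as in (\ref{E}),
\begin{equation}\label{Qeq}
\partial_tQ=\ln\Big(1+\frac{\nabla^2Q}{\rho_*}\Big)+E,\qquad Q(x,0)=0 .
\end{equation}
Elementary calculus shows that $\ln_{q-1}\rho-(1-\nu)\ln\rho\ge-\nu$, so (\ref{order}) implies $Q\ge-\nu t$.

Let $\zeta=L+\max(s,0)$, and let $\eta>0$ be small. From (\ref{order}) and (\ref{cusp}) we have $|\ln\rho|\le(1+\kappa)(2\zeta+2\ln\zeta+|\ln t|+C)$. From (\ref{up}) we have $|\ln\rho|\ge2s$ for $s\ge s_0$, if $s_0$ is large. Since $E$ increases with $|\ln\rho|$, we obtain for small $\nu$
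\begin{align}
E&\le(2+\eta)\kappa\zeta^2+C_\eta\kappa(1+\ln^2t)&&\text{everywhere},\label{Eup}\\
E&\ge2\nu s^2(1-\tfrac23\nu s)\ge(2-\eta)\kappa s^2&&\text{for }s_0\le s\le1/\epsilon .\label{Elow}
\end{align}
Far from the origin, the linearization of (\ref{Qeq}) acts on functions $t\,h(s)$ approximately as $h-\frac12s^2h''$. This operator annihilates $s^2$, so the source $E$ is resonant. This is the origin of the logarithm in (\ref{rate}), and it suggests the following barriers.

\emph{Upper barrier.} In the disc $s\le1/\epsilon$ take
\begin{equation}
\overline Q=\kappa t\,h(\zeta)+C_\eta\kappa\int_0^t(1+\ln^2\tau)\,d\tau,\qquad
h=A\zeta^2\ln\frac K{\epsilon\zeta}+\frac{AL^3}\zeta\Big(2\ln\frac K{\epsilon L}-1\Big),
\end{equation}
with $A=\frac23(2+\eta)$ and $K\ge10$. Then $h'(L)=0$, $h''\ge0$ and $h-\frac12\zeta^2h''=(2+\eta)\zeta^2$. Thus $\overline Q$ is $C^1$ across $r=1$ and smooth on each side, which suffices for the maximum principle. By (\ref{cusp}) and (\ref{Eup}),
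\begin{equation}
\partial_t\overline Q-\frac{\nabla^2\overline Q}{\rho_*}\ge E\ge\partial_tQ-\frac{\nabla^2Q}{\rho_*} .
\end{equation}
On the circle $s=1/\epsilon$, the bounds (\ref{up}) and (\ref{cusp}) give $\partial_tQ\le C+E$, while $\kappa\zeta^2\le4$ and $\kappa h\ge A\ln(K/2)$. For a large fixed $K$ we then have $Q\le\overline Q$ on this circle, and so in the whole disc. Letting $\nu\to0$ and then $\eta\to0$, we find, locally uniformly,
\begin{equation}\label{Qup}
\limsup\frac Q{\nu\ln(1/\nu)}\le\frac23W,\qquad W=t\Big(\zeta^2+\frac{2L^3}\zeta\Big).
\end{equation}

\emph{Lower barrier.} In the annulus $s_0\le s\le s_1=c_\eta/\epsilon$, with $c_\eta<1$, take
\begin{equation}
\underline Q=\kappa t\,[h(s)-h(s_0)-1],\qquad h=As^2\ln(s_1/s),\qquad A=\tfrac23(2-3\eta).
\end{equation}
On both boundary circles, $\underline Q\le-\kappa t\le Q$. By (\ref{cusp}),
\begin{equation}
X\equiv\frac{\nabla^2\underline Q}{\rho_*}=\chi\kappa\,(h-\tfrac32As^2),\qquad 1\le\chi\le(1+L/s)^2 .
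\end{equation}
We enlarge $s_0$ so that $\chi\le1+\eta/2$, which gives $X\ge\kappa h-(2-2\eta)\kappa s^2$. Since $|X|\le C\kappa ss_1$, a small $c_\eta$ ensures that $|X|\le1/2$ and $X^2\le\eta\kappa s^2$. Using (\ref{Elow}), we get
\begin{equation}
\ln(1+X)+E\ge X-X^2+E\ge\kappa h\ge\partial_t\underline Q .
\end{equation}
So $\underline Q$ is a subsolution of (\ref{Qeq}), and $Q\ge\underline Q$. Hence
\begin{equation}\label{Qlow}
\liminf\frac Q{\nu\ln(1/\nu)}\ge\Big(\frac23-\eta\Big)t\,(s^2-s_0^2),\qquad s\ge s_0(\eta).
\end{equation}

\emph{Passage to the limit.} Equation (\ref{Qeq}) can be written as $\partial_tQ=a\nabla^2Q+E$, with $a=\int_0^1[\rho_*+u(\rho-\rho_*)]^{-1}du$. On compact subsets of $\mathbb R^2\times(0,T)$, $a$ tends smoothly to $1/\rho_*$, and $E/\nu$ is bounded together with its derivatives. By (\ref{Qup}), $Q\ge-\nu t$ and the Schauder estimates, the family $Q/[\nu\ln(1/\nu)]$ has smoothly convergent subsequences. By (\ref{Qup}) and (\ref{Qlow}), every limit solves (\ref{Om}).

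That problem has only one solution. Indeed, (\ref{cusp}) shows that $W$ is a positive supersolution, and the difference of two solutions is $o(W)$ at infinity. The maximum principle then bounds this difference by any positive multiple of $W$. So the whole family converges, and $\nabla^2Q=\rho-\rho_*$ gives (\ref{rate}).

By (\ref{order}), $\rho\ge\rho_*-O(\nu)$ locally, whence $w\ge0$. Moreover, $\partial_tw=\nabla^2(w/\rho_*)$. If $w$ vanished at some point, the strong maximum principle would force $w\equiv0$ at all earlier times. Then $\Omega\equiv0$ at those times, contrary to (\ref{Om}). This completes the proof.

\section{Unification of extinction and spreading}

We measure time by $\sigma$ and define $\Sigma(\sigma)>0$ through
\begin{equation}\label{Sig}
\sigma=\frac{\ln(t/T)}{\sqrt{\nu(1-\nu)}},\qquad \Sigma+Y'(\Sigma)=\sigma .
\end{equation}
The root is unique, because $S+Y'(S)$ has derivative $e^Y$ and maps $(0,\infty)$ onto $\mathbb R$. We also put
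\begin{equation}
s_c=\frac{\Sigma}{2\epsilon},\qquad\ell=\min(s_c,1/\epsilon).
\end{equation}
Our main result is the following.

\emph{Let $\nu\to0$ and $\max(T-t,0)\to0$, with no relation between the two and no upper bound on $t$. Then, uniformly for $x\in\mathbb R^2$,}
\begin{equation}\label{main}
\rho(x,t)=[1+o(1)]\left[\frac{t}{P_0(t)+r^2e^{-Z(\ln r)}}\right]^{1/(q-1)},\qquad
\ln P_0(t)=2s_c+o(\ell).
\end{equation}
\emph{Here $Z$ is given by (\ref{PB}) and (\ref{Z}), and $e^{-Z}$ is taken to be zero for $r\le1$.}

Three regimes are contained in (\ref{main}). When $\sigma\to-\infty$ we have $s_c\sim T/(T-t)$, and $e^{-Z}\sim\frac12\ln^2r$ for $\ln r\ll\nu^{-1/2}$. Letting $\nu\to0$ first, we recover the extinction profile and rate of Refs.~\cite{king,dd07,ds}.

When $\sigma\to+\infty$ we may replace $Y$ by zero. The solution is then the $q$-Gaussian $[t/(P_0+r^2/4\kappa)]^{1+\kappa}$, with $\ln P_0=\nu^{-1}\ln(t/T)+o(\nu^{-1/2})$. So this shape is established, in relative error, as soon as $t-T\gg\sqrt\nu$.

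When $\sigma$ is fixed, that is, for $t\simeq T(1+\sigma\sqrt\nu)$, we find the crossover law
\begin{equation}\label{cross}
\max_x\rho=\exp\Big[-\frac{\Sigma(\sigma)+o(1)}{\sqrt\nu}\Big].
\end{equation}
The core is then a Lorentzian of squared width $4\nu e^{Y(\Sigma)}P_0$. The datum enters (\ref{cross}) only through its mass. The exact $q$-Gaussian of that mass misses this law entirely: it has $P_0^\kappa=t^{1+\kappa}/T$, and hence height $1$ at $t=T$ for every $\nu$.

As in King's picture for $\nu=0$, the idea is that the tail keeps its separable form, and the core sits where this tail would exhaust the available mass. For the proof it suffices to consider sequences of pairs $(\nu,t)$. Passing to a subsequence, we are in one of two cases:
\begin{itemize}
\item[(I)] $\Sigma$ is bounded, so that $t\to T$ and $\ell\asymp s_c$;
\item[(II)] $\Sigma\to\infty$, so that $\ell=1/\epsilon$.
\end{itemize}
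All inequalities below hold sufficiently far along the sequence. The number $\delta\in(0,1/2]$ is arbitrary but fixed. The constants $c,C$ do not depend on $\delta$, although they may depend on the bound in case (I).

\subsection{Mass balance}

Equation (\ref{Sig}) is equivalent to
\begin{equation}\label{sc}
(1+\kappa)\ln(t/T)=2\kappa s_c+\tfrac12Z'(s_c),
\end{equation}
and the derivative of the right side with respect to $s_c$ is $\frac12e^{Z(s_c)}$. If $s_c$ stayed bounded, the right side would stay below a negative constant, contrary to the hypothesis on $t$. Hence $\ell\to\infty$. From (\ref{mass}), (\ref{sc}) and (\ref{zest}),
\begin{equation}
\ln\frac{\mathcal M(s_c)}M=\kappa\,[\ln T+z_\nu(s_c)]+\tfrac12Z'(s_c)+\ln[1-\tfrac12z_\nu'(s_c)]=O(\ell^{-2}\ln\ell).
\end{equation}
For $|s-s_c|\le\ell/2$ we have $m/\mathcal M=e^{z_\nu}/(2-z_\nu')\asymp\ell^{-2}$. Therefore
\begin{equation}\label{bal}
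m(s)\asymp\ell^{-2}\quad(|s-s_c|\le\ell/2),\qquad M-\mathcal M(s_c+\delta\ell)\asymp\delta/\ell .
\end{equation}
By (\ref{up}), the disc $s\le s_c+\delta\ell$ must contain a mass of at least $c\delta/\ell$. Thus $\pi e^{2s_c+2\delta\ell}(t/P_0)^{1+\kappa}\ge c\delta/\ell$. Equation (\ref{sc}) gives $(1+\kappa)\ln(t/T)\le2\kappa s_c$, and since $\delta$ is arbitrary,
\begin{equation}\label{P0up}
\ln P_0(t)\le2s_c+o(\ell).
\end{equation}

\subsection{Three estimates for the pressure}

Let $\mathcal D$ be the disc $s\le s_c+2\ell$.

(a) If $\nabla^2P\le C\ell^2$ in $\mathcal D$ at some time, then (\ref{grad}) and (iii) give, at that time and in $\mathcal D$,
\begin{equation}\label{lip}
|\nabla P|^2\le C\ell^2P,\qquad\sqrt P\le\sqrt{P_0}+C\ell\,(r+1).
\end{equation}

(b) Suppose that $|z-z_\nu|\le C$ on an annulus $|s-s_1|\le1$, with $s_1\ge2$, at a time $t'$. By (\ref{up}) and the monotonicity of $z$, the same bound holds at all earlier times. Take a point $x_1$ with $\ln|x_1|=s_1$. Measure lengths in units of $|x_1|$, densities in units of $\rho(x_1,t')$, and times in units of $t'e^{z(x_1,t')}$. The rescaled density solves $\partial_t\rho=\nabla\cdot(\rho^{\nu-1}\nabla\rho)$ and lies between two positive constants in a backward cylinder of fixed size. Its derivatives are therefore bounded uniformly in $\nu$, and
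\begin{equation}\label{int1}
\nabla^2P(x_1,t')\le Ce^{-z_\nu(s_1)} .
\end{equation}
If in addition $s_1\to\infty$ and $z-z_\nu\to0$ on the annulus, the rescaled pressure tends uniformly to $r^2$. By interpolation the convergence holds in $C^2$, so
\begin{equation}\label{int2}
\nabla^2P(x_1,t')=[4+o(1)]\,e^{-z_\nu(s_1)} .
\end{equation}

(c) Let $\mathcal L=\partial_t-p\nabla^2+2\kappa\nabla p\cdot\nabla$. From (\ref{press}),
\begin{equation}\label{Lop}
\mathcal L\,\nabla^2p=(\nabla^2p)^2-2(1+\kappa)\sum_{i,j}(\partial_i\partial_jp)^2\le0,\qquad
\mathcal L\,p^{-\gamma}=-\gamma(\gamma+\kappa)\frac{|\nabla p|^2}p\,p^{-\gamma}.
\end{equation}
The first identity is the one behind (\ref{AB}) \cite{ab}. It shows that $\nabla^2p$ obeys the maximum principle.

\subsection{The outer region}

We next prove three statements, the first two at the time $t$:
\begin{align}
&\sup_{s\ge s_c+\delta\ell}|z-z_\nu|\to0,\label{O1}\\
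&\int_{s\ge s_c+\delta\ell}\rho\,dx\ge\mathcal M(s_c+\delta\ell)-o(1/\ell),\label{O2}\\
&\nabla^2P\le C\ell^2\quad\text{in }\mathcal D\times[T/2,t].\label{O3}
\end{align}
By monotonicity, (\ref{O1}) then holds at all earlier times as well.

In case (II), (\ref{O3}) is part of (\ref{AB}), and (\ref{grad}) gives $|\nabla\sqrt P|\le1/(2\epsilon)$ everywhere. Hence
\begin{equation}
0\le z_\nu-z\le y(2\epsilon s)+2(1+\sqrt{P_0})\,e^{-s}.
\end{equation}
By (\ref{P0up}) and the exponential decay of $Y$, the right side tends to zero uniformly on $s\ge s_c+\delta\ell$, and its integral in $s$ over this range is $o(\ell)$. Now $U_0-\rho\le2(z_\nu-z)U_0$, and $m\le C\ell^{-2}$ in this range. So (\ref{O1}) and (\ref{O2}) follow.

In case (I) we use a continuity argument. Let $T_1\in(T/2,T)$, to be chosen below, and let $L=L(T_1)$. Let $t'$ be the last time in $[T_1,t]$ at which
\begin{equation}\label{boot}
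z\ge z_\nu-1\qquad\text{for }s_c+\ell\le s\le s_c+3\ell .
\end{equation}
This inequality holds at $T_1$ by (\ref{low}), because $z_\nu(s)-z_\nu(s+L)\le CL/\ell$ for $s\ge s_c$.

By (\ref{int1}), $\nabla^2P\le C\ell^2$ on the boundary of $\mathcal D$ during $[T/2,t']$. The same bound holds throughout $\mathcal D$ at the time $T/2$. For $s\le2$ this follows from (iv). For $s\ge2$ it follows from (\ref{int1}), whose hypothesis is supplied by (\ref{up}) and (\ref{low}) with $L(T/2)$. The maximum principle in (c) now gives (\ref{O3}) up to the time $t'$, with a constant independent of $T_1$.

Put $s_b=s_c+\delta\ell/2$. By (\ref{P0up}), $P_0(t')\le P_0(t)\le e^{2s_b}$. Hence (\ref{lip}) gives
\begin{equation}
z\ge z_\nu(s_b)-C_1\qquad\text{on }s=s_b,
\end{equation}
at the time $t'$ and therefore at all earlier times. The constant $C_1>0$ is independent of $\delta$ and $T_1$.

For $s\ge s_b$ and times $\tau\in[T_1,t']$, consider
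\begin{equation}
\underline z=z_\nu(s+L)-\psi,\qquad\psi=C_1(s_b/s)^\Lambda(\tau/T_1)^\mu,\qquad\Lambda\ge2 .
\end{equation}
We substitute in (\ref{zeq}) and use $2-z_\nu'\le3$ together with $(1-\mu\psi)e^{-\psi}\le1-\mu\psi e^{-\psi}$. We find that $\underline z$ is a subsolution, as long as $(\tau/T_1)^\mu\le2$, provided that
\begin{equation}
\mu\,e^{-2C_1}e^{z_\nu(s+L)}\ge\frac{\Lambda(\Lambda+1)}{s^2}+\frac{6\kappa\Lambda}s .
\end{equation}
For $s\ge L$ we have $e^{z_\nu(s+L)}\ge c(\kappa+s^{-2})$, so this condition holds with some $\mu$ that depends only on $\Lambda$ and $C_1$. We now choose $T_1$ so that $(T/T_1)^\mu<2$. Since $t\to T$, the restriction on $\tau$ is then satisfied.

We have $z\ge\underline z$ at $\tau=T_1$ and on $s=s_b$, and hence for all $s\ge s_b$ at the time $t'$. In the range $s\ge s_c+\delta\ell$,
\begin{equation}\label{psi}
\psi\le2C_1(1-c\delta)^\Lambda,\qquad\int\psi\,ds\le C\ell\,(1-c\delta)^\Lambda .
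\end{equation}
For large $\Lambda$ this improves (\ref{boot}) to $z\ge z_\nu-1/2$. By continuity $t'=t$, which proves (\ref{O3}). Since $\Lambda$ can be taken arbitrarily large, (\ref{O1}) follows too. Finally, $\rho\ge U_L-2\psi U_0$, and the mass of $U_L$ in this range is at least $\mathcal M(s_c+\delta\ell)-CL/\ell^2$. Together with (\ref{psi}) and $m\le C\ell^{-2}$, this gives (\ref{O2}).

\subsection{The height of the core}

Suppose that $\ln P_0\le2(s_c-\delta_1\ell)$ along a subsequence, with $0<\delta_1\le1/2$. By (\ref{O3}) and (\ref{lip}), $z\ge z_\nu-C$ on the annulus $s_c-\delta_1\ell\le s\le s_c$. By (\ref{bal}), this annulus then contains a mass of at least $c\delta_1/\ell$. On the other hand, (\ref{O2}) and (\ref{bal}) leave at most $C\delta/\ell+o(1/\ell)$ for the whole disc $s\le s_c+\delta\ell$. For small $\delta$ this is a contradiction. Together with (\ref{P0up}), we obtain
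\begin{equation}\label{P0}
\ln P_0(t)=2s_c+o(\ell).
\end{equation}

\subsection{The shape of the core}

Let $B=e^{-z_\nu(s_c)}\asymp\ell^2$. We first sharpen (\ref{O3}), at the time $t$, to
\begin{equation}\label{sharp}
\nabla^2P\le(4+C\delta)B\qquad\text{for }s\le s_c+\delta\ell .
\end{equation}
In case (II) this follows from (\ref{AB}), because $1/\kappa=4Be^{y(\Sigma)}=[4+o(1)]B$.

In case (I), let $t_0<t$ be the time at which the root of (\ref{sc}) equals $s_c-\ell/2$. Then $\ln(t/t_0)\le C/\ell$. The pairs $(\nu,t_0)$ form another sequence of type (I), with a comparable $\ell$, so (\ref{P0up}) and (\ref{O1}) apply to it. Put $s_1=s_c-\ell/4$. By (\ref{int2}) and (\ref{zest}), the bound (\ref{sharp}) holds on the circle $s=s_c+\delta\ell$ during $[t_0,t]$. It also holds on the annulus $s_1\le s\le s_c+\delta\ell$ at the time $t_0$.

In the remaining disc $s\le s_1$, at the time $t_0$, we know from (\ref{O3}), (\ref{lip}) and (\ref{P0up}) that
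\begin{equation}
\nabla^2p\le C\ell^2,\qquad p\le p_1\equiv C\ell^2e^{2s_1}.
\end{equation}
To show that this disc has no influence at the time $t$, we use a barrier built from the pressure itself:
\begin{equation}
\Psi=C\ell^2\,(\tau/t_0)^{\mu}\,(p_1/p)^\gamma,\qquad\gamma=\ell^{-3/4},\qquad
\mu=C\ell^2\gamma(\gamma+\kappa)=O(\ell^{1/2}).
\end{equation}
By (\ref{lip}) and (\ref{Lop}), $\mathcal L\Psi\ge0$. The maximum principle gives
\begin{equation}
\nabla^2p\le(4+C\delta)B/t_0+\Psi\qquad(s\le s_c+\delta\ell,\ t_0\le\tau\le t).
\end{equation}
At $\tau=t$ we have $(t/t_0)^\mu\to1$, while (\ref{P0}) gives $\ln(p_1/p)\le-\ell/2+o(\ell)$. Thus $\Psi\le C\ell^2\exp(-c\ell^{1/4})=o(B)$, and (\ref{sharp}) follows.

It remains to show that $P=[1+o(1)](P_0+r^2e^{-Z})$ along an arbitrary sequence of points $x$. If $s\ge s_c+\delta\ell$ for some fixed $\delta$, this follows from (\ref{O1}) and (\ref{zest}), since $P_0$ is then negligible by (\ref{P0}). We may therefore assume that $s\le s_c+o(\ell)$. Put
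\begin{equation}
R=\max\big(r,\sqrt{P_0/B}\,\big),\qquad n(\xi)=\frac{P(R\xi,t)}{BR^2},
\end{equation}
so that $\ln R=s_c+o(\ell)$. By (\ref{lip}), the functions $\sqrt n$ are uniformly Lipschitz on discs that exhaust the plane. Their minima are at most $1$ and, by (iii), are attained at points tending to the origin. A subsequence of the functions $n$ thus converges locally uniformly to some $n_\infty$, with $n_\infty(0)=\lim P_0/(BR^2)$.

By (\ref{sharp}), $\nabla^2n_\infty\le4$ in the sense of distributions. By (\ref{up}) and (\ref{zest}), $n_\infty\ge|\xi|^2$. Hence $n_\infty-|\xi|^2$ is a nonnegative superharmonic function in the plane, and so it is constant. Evaluating at $\xi=x/R$, we obtain
\begin{equation}
P=P_0+Br^2+o(BR^2),\qquad P_0+Br^2\ge BR^2 .
\end{equation}
Finally, $Br^2$ can be replaced by $r^2e^{-Z(s)}$. If $r/R$ stays away from zero, their ratio tends to one by (\ref{zest}). If $r/R\to0$, both are $o(BR^2)$, because $Z$ is decreasing. This proves (\ref{main}).

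\section{External forces, source term and fractal dimension}

The preceding results carry over to other equations of Ref.~\cite{pedron} by standard changes of variables. With a linear force and a source term,
\begin{equation}
\frac{\partial\rho}{\partial t}=\nabla^2\ln_{q-1}\rho+k\nabla\cdot(x\rho)-\alpha(t)\rho ,
\end{equation}
where $\alpha$ is continuous, we substitute
\begin{equation}
\rho=b(t)\,\hat\rho(e^{kt}x,\tau),\qquad b=\exp\Big(Nkt-\int_0^t\alpha\,dt'\Big),\qquad
\tau=\int_0^te^{2kt'}b^{\nu-1}dt' .
\end{equation}
Then $\hat\rho$ solves Eq.~(\ref{uni}), and (\ref{main}) applies to it with $\tau$ in place of $t$. On bounded time intervals, $\tau$ differs from its value at $\nu=0$ by $O(\nu)$. The local error in the plane is therefore still of exact order $\nu\ln(1/\nu)$, with $w$ transformed in the same way as the density. The crossover occurs when $\int_0^t\exp(\int_0^{t'}\alpha)\,dt'$ reaches $M/4\pi$. To leading order this time does not depend on the force.

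Diffusion in a fractal dimension $d$ is governed by the radial operator $r^{1-d}\partial_r\,r^{d-1-\theta}\partial_r$. For $\lambda=2+\theta>0$, the variable $r^{\lambda/2}$ turns it into $\lambda^2/4$ times the radial Laplacian in dimension $2d/\lambda$. Thus Section III covers $d=\lambda/2$, and Sections V and VI cover $d=\lambda$. The latter is precisely the value at which the exponents of the stretched Lorentzian of Ref.~\cite{pedron} diverge.

\section{Conclusion}

We have made the unification of porous media and logarithmic diffusion quantitative for general localized densities, in both dimensions where the logarithmic equation has solutions of finite mass. On the line the limit has order $\nu$. In the plane it has order $\nu\ln(1/\nu)$, with a positive coefficient fixed by a linear problem. Near and after the extinction time, Eq.~(\ref{main}) describes the whole solution. A Lorentzian core is attached to a Poisson-Boltzmann tail, and within a time of order $\sqrt\nu$ the two merge into the $q$-Gaussian.

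Our formula determines $\ln P_0$ up to $o(\ell)$, so it does not give the prefactor in (\ref{cross}). The proofs also use the compact support of the datum. It would be of interest to find that prefactor, and to learn how a slowly decaying initial tail changes the function $\Sigma$.

\end{document}
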